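\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\ep{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\ga{\gamma}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\Sep{Sep}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\GL{GL}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Convex hulls of pure quantum states]
{On the semidefinite representability of\\ convex hulls of pure quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

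\begin{document}

\begin{abstract}
Let a complex projective variety of pure quantum states be given. The mixtures of these states form a
compact convex set, which one would like to describe by a semidefinite program with auxiliary variables.
We show that no such description exists if the variety is irreducible and normal and has codimension at
least three in its linear span. This leads to a complete answer for the coherent states of all irreducible
representations of semisimple groups: apart from linear spaces, exactly four varieties admit a description.
In particular, there is none for the separable states of four bosonic qubits, of two bosonic qutrits or of
two fermions in four modes, nor for the convex-Gaussian states of four fermionic modes.

We then turn to linear maps between matrix algebras. We prove that the mixed-unitary channels on $\C^d$ have
a semidefinite representation only for $d\le2$, and that the $k$-positive maps from $m\times m$ to
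$n\times n$ matrices have none whenever $2\le k<\min(m,n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic notation}
We write $v^*$ for the conjugate transpose and $\|v\|$ for the Euclidean norm of a vector or matrix $v$.
Real and imaginary parts of matrices are taken entrywise. A Hermitian matrix $W$ is identified with the
Hermitian form $W(v):=v^*Wv$. By a \emph{complex cone} we mean a closed semialgebraic set
$X\subseteq\C^N=\R^{2N}$ with $\C X=X\ne\{0\}$, and $\PP X$ is its image in projective space.
A \emph{sum of squares} is always a sum of squares of real polynomials. For a function of complex variables,
these are polynomials in the real and imaginary parts.

\subsection{Separability problems}
To a complex cone $X$ we attach the set of density matrices
\[\Sep(X):=\conv\{vv^*\mid v\in X,\ \|v\|=1\}\]
and the closed convex cone $C(X)$ that it generates. The dual of $C(X)$ consists of the Hermitian forms that
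are nonnegative on $X$.

If $X$ consists of the product vectors in a tensor product, then $\Sep(X)$ is the set of separable states.
Other choices of $X$ give the separable states of bosons, the mixtures of Slater determinants, the fermionic
convex-Gaussian states \cite{mct} and the states of bounded Schmidt number \cite{th}. Derksen, Johnston and
Lovitz \cite{djl} study $\Sep(X)$ for arbitrary varieties and call its elements $X$-arable. If $X$ consists of
the scalar multiples of unitary matrices, one obtains the normalized Choi matrices of the mixed-unitary
channels \cite{lw}.

\subsection{Semidefinite representations}
Sets of this kind are usually approached through infinite hierarchies of semidefinite programs
\cite{dps,mct,djl}. The problem treated in this article is to decide when a single semidefinite program
suffices. Formally, we ask when $\Sep(X)$ is a \emph{spectrahedral shadow}, i.e., an affine image of the
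solution set of a linear matrix inequality.

Scheiderer \cite{sch} found the first convex semialgebraic sets that are not spectrahedral shadows. Fawzi
\cite{faw} solved our problem for two distinguishable particles: for $m,n\ge2$, the separable states on
$\C^m\otimes\C^n$ form a spectrahedral shadow only if $m+n\le5$, which is the range where the partial
transpose criterion is exact \cite{wor}. Qian and Zhang \cite[Theorem 32]{qz} recently excluded semidefinite
representations for the fully separable Toeplitz states of most configurations of qubits. On the positive side,
Hildebrand \cite{hil} represented the cubic polynomials that are nonnegative on the two-sphere, which
corresponds to three bosonic qubits.

Negative answers for many large systems can be derived from \cite{faw,sch,bkt} by linear sections and
linear maps. Such derivations do not tell where the threshold lies. To our knowledge, the question was open for
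all the small systems named in the abstract, for the mixed-unitary channels on $\C^3$ and for the $2$-positive
maps on $3\times3$ matrices.

\subsection{Our contribution for varieties of pure states}
Let $\PP X$ be an irreducible complex projective variety. Theorem \ref{codim} says that $\Sep(X)$ fails to be a
spectrahedral shadow as soon as the following two conditions hold:
\begin{itemize}
\item The singular locus of $\PP X$ has codimension at least two in $\PP X$. This is true for every normal
variety.
\item The codimension of $\PP X$ in its linear span is at least three.
\end{itemize}
Nothing is assumed about the dimension, the degree or the symmetries of the variety. The number three is
optimal because of the Segre variety $\PP^1\times\PP^2\subseteq\PP^5$.

In Theorem \ref{coherent}, we solve the problem completely for \emph{coherent states}, that is, for the highest
weight orbit of an arbitrary irreducible representation of a semisimple group. The only positive cases are the
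linear spaces and
\[\text{the conic},\qquad\text{the twisted cubic},\qquad\PP^1\times\PP^1,\qquad\PP^1\times\PP^2.\]
Fawzi's theorem is the special case of Segre varieties with two factors, and our proof does not use it.
Corollary \ref{physics} spells out the answer for bosons, fermions and Gaussian states. The convex-Gaussian
states of four modes deserve a mention: Oszmaniec, Gutt and Ku\'s \cite{ogk} described them by a closed formula
in terms of eigenvalues, and yet they have no semidefinite representation.

\subsection{Our contribution for maps between matrix algebras}
Two further families are classified in Theorems \ref{schmidt} and \ref{unitary}: the cones of $k$-positive maps,
which are dual to the cones of states of Schmidt number at most $k$, and the sets of mixed-unitary channels. Both
need arguments of their own. The first family contains hypersurfaces, and in the second one $\PP X$ is not a
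complex variety.

\subsection{Exact versus approximate descriptions}
Our theorems exclude exact representations of any size in a fixed dimension. In the negative cases, therefore,
no level of any semidefinite hierarchy is exact for all states. We prove nothing about the size of approximate
representations. For lower bounds of that kind in growing dimension, see \cite{ghr}.

\subsection{Degenerations}
A semidefinite representation writes all valid linear inequalities as sums of squares from one
finite-dimensional space of functions \cite{gpt,sch}. If one magnifies an infinitesimal neighborhood of a general
point, these functions turn into polynomials. This obstruction is due to Scheiderer \cite{sch}, and Fawzi
\cite{faw} gave an elementary version for sets parametrized by monomials.

For an arbitrary variety there is an additional difficulty. An inequality must hold on the whole variety, and
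the parts far from the chosen point do not disappear under magnification. They accumulate on new components at
infinity. We determine the possible components for smooth curves in $\PP^4$ with the help of a theorem of Kaji
\cite{kaj}, and we exhibit one Hermitian form that works for all these curves. The passage from varieties to
curves follows the use of sections and projections by Blekherman, Smith and Velasco \cite{bsv}.

\subsection{Positive polynomials}
Each of our negative results rests on a nonnegative polynomial that is not a sum of squares. For mixed-unitary
channels, it is a quartic of Choi and Lam \cite{cl}. For curves, we construct a plane sextic with exactly eight
zeros and apply a variant of Hilbert's argument on pencils of cubics (see \cite{re2}). Entangled symmetric states
of four qubits with positive partial transposes were found in \cite{tur}. Their existence rules out one particular
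semidefinite description, whereas the sextic rules out all of them.

\section{Prerequisites}

This section lists the facts from convexity, real algebra and projective geometry on which we rely.

\subsection{Spectrahedral shadows}
Spectrahedral shadows are preserved by affine images, affine sections, conic hulls and passage to the dual cone
\cite[Chapter 3]{np}. Hence $\Sep(X)$, $C(X)$ and the dual of $C(X)$ are either all spectrahedral shadows or none
of them is. In the first case, we call the complex cone $X$ \emph{representable}.

\begin{lem}\label{operations}
Let $X\subseteq\C^N$ be representable, $L\subseteq\C^N$ a complex subspace and $A\colon\C^N\to\C^{N'}$ a
complex linear map. Each of $X\cap L$ and $AX$ is representable, provided it is a complex cone.
\end{lem}

\begin{proof}
The range of $\sum_iv_iv_i^*$ is the span of the $v_i$. So $C(X\cap L)$ consists of the elements of $C(X)$ with
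range in $L$, and this is a linear section of $C(X)$. Moreover, $C(AX)=AC(X)A^*$.
\end{proof}

\begin{ex}\label{positive}
Linear spaces are representable. The cone of $2\times3$ matrices of rank at most one is representable, since a
state on $\C^2\otimes\C^3$ is separable if and only if its partial transpose is positive semidefinite \cite{wor}.
Restricting to Hankel matrices, to $2\times2$ matrices and to symmetric $2\times2$ matrices, we see that the
cones over the twisted cubic, over $\PP^1\times\PP^1$ and over the conic are representable.
\end{ex}

\subsection{Uniform certificates}

\begin{df}
A \emph{certifying map} for a complex cone $X$ is a semialgebraic map $u\colon X\to\R^r$ such that for each
Hermitian form $W\ge0$ on $X$ there is a positive semidefinite real matrix $G$ with
\[W(v)=u(v)^TGu(v)\qquad\text{for all }v\in X.\]
\end{df}

The next lemma is a form of \cite[Theorem 3.4]{sch}, see also \cite{gpt,faw}. We recall the short proof.

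\begin{lem}\label{certifying}
Every representable complex cone has a certifying map.
\end{lem}

\begin{proof}
Write $C(X)=\pi(S)$ with $S=\{y\in\R^d\mid M(y)\succeq0\}$, where $\pi$ and $M$ are affine and $M$ takes real
symmetric values. After passing to the affine hull of $S$, we can choose $M$ positive definite at some point
\cite[Section 2.4]{rg}. Select $y(v)\in S$ with $\pi(y(v))=vv^*$ semialgebraically in $v\in X$, and let $u(v)$
consist of $1$ and the entries of $M(y(v))^{1/2}$.

If $W\ge0$ on $X$, then $\tr(W\pi(y))\ge0$ for $y\in S$. Semidefinite duality provides $b\ge0$ and
$B\succeq0$ with $\tr(W\pi(y))=b+\tr(BM(y))$ for all $y$. Thus
\[W(v)=b+\|B^{1/2}M(y(v))^{1/2}\|^2,\]
which is a positive semidefinite quadratic form in $u(v)$.
\end{proof}

We will combine this with the fact that a semialgebraic map on a semialgebraic real analytic manifold is
analytic on a dense open subset \cite[Sections 2.9 and 9.1]{bcr}.

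\subsection{Sums of squares}\label{subs:sos}
The sums of squares of bounded degree in a fixed number of variables form a closed cone. If $f=\sum_jg_j^2$,
then the Newton polytope of each $g_j$ lies in one half of that of $f$ \cite{re1}. We use the second fact when
this half is contained in the convex hull of a set $E\subseteq\{0,1\}^m$. The only lattice points of $\conv E$
are the elements of $E$, so all exponents of the $g_j$ then belong to $E$.

\begin{ex}[Choi, Lam \cite{cl}]\label{choilam}
The polynomial
\[1+x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2-4x_1x_2x_3\]
is nonnegative by the inequality of arithmetic and geometric means. It is not a sum of squares: the $g_j$ could
only involve $1,x_1x_2,x_1x_3,x_2x_3$, and then no term of odd degree would arise.
\end{ex}

\subsection{Projective varieties}\label{subs:varieties}
A projective variety is \emph{nondegenerate} if it lies in no hyperplane. We need the following results over
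$\C$.
\begin{enumerate}[(V1)]
\item If a nondegenerate irreducible variety of positive dimension and codimension $c$ is nonsingular in
codimension one, then its intersection with a general $\PP^{c+1}$ is a smooth irreducible curve spanning this
$\PP^{c+1}$ (Bertini's theorem and \cite[Proposition 18.10]{har}).
\item A smooth curve in $\PP^N$ with $N\ge4$ is mapped isomorphically onto its image by the projection from a
general point \cite[Proposition IV.3.5]{hrt}.
\item If a smooth irreducible projective curve lies in no plane, then its tangent line at a general point meets
it in no other point (Kaji \cite{kaj}).
\item If no four out of eight points in $\PP^2$ are collinear and no seven lie on a conic, then the cubic forms
vanishing at these points form a vector space of dimension two \cite[Corollary V.4.4]{hrt}.
\item The smooth nondegenerate irreducible varieties of degree three and codimension two are the twisted cubic,
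the cubic scroll in $\PP^4$ and the Segre variety $\PP^1\times\PP^2$ \cite{eh}.
\item A smooth complete intersection of two quadrics is given, in suitable coordinates, by
$\sum_iv_i^2=\sum_i\lambda_iv_i^2=0$ with pairwise distinct $\lambda_i$ \cite[Proposition 2.1]{rei}.
\item The ideal of the highest weight orbit in an irreducible representation of a semisimple group is generated
by quadrics (Kostant, see \cite{lic}).
\end{enumerate}

\section{Degenerations and sums of squares}

\subsection{Magnifying a certificate}
The following lemma is our version of Scheiderer's obstruction. No bound on the matrices $G_\ep$ is assumed.

\begin{lem}\label{zoom}
Let $h$ be an analytic map from a neighborhood of $0\in\R^m$ to $\R^r$, and let $G_\ep\succeq0$ for all small
$\ep>0$. If
\[f(x):=\lim_{\ep\to0}h(\ep x)^TG_\ep h(\ep x)\]
exists for every $x\in\R^m$, then $f$ is a polynomial and a sum of squares.
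\end{lem}

\begin{proof}
We may assume that the germ of $h$ at $0$ is not zero. Filter the span of the germs of its components by the
order of vanishing, and choose a basis $h_1,\dots,h_s$ adapted to this filtration. The lowest homogeneous parts
$p_1,\dots,p_s$ of their Taylor series are then linearly independent. Put $d_j:=\deg p_j$ and
\[p^\ep(x):=\bigl(\ep^{-d_j}h_j(\ep x)\bigr)_{j=1}^s.\]
For fixed $x$, this vector is defined for small $\ep$ and converges to $p(x):=(p_j(x))_{j=1}^s$. A change of
basis gives matrices $H_\ep\succeq0$, independent of $x$, with
\[h(\ep x)^TG_\ep h(\ep x)=p^\ep(x)^TH_\ep p^\ep(x).\]
Choose points $\xi_1,\dots,\xi_s$ such that $p(\xi_1),\dots,p(\xi_s)$ is a basis of $\R^s$, and let $P_\ep$ be
the matrix with columns $p^\ep(\xi_i)$. The diagonal entries of the positive semidefinite matrix
$P_\ep^TH_\ep P_\ep$ converge to the numbers $f(\xi_i)$, so this matrix stays bounded. Since $P_\ep$ has an
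invertible limit, $H_\ep$ stays bounded too. An accumulation point $H\succeq0$ satisfies $f=p^THp$.
\end{proof}

\subsection{The limit cone}

\begin{df}
A \emph{degeneration} of a complex cone $X\subseteq\C^N$ consists of matrices $D_\ep\in\GL_N(\C)$ for
$\ep>0$ and a real analytic map $\ga$ from a neighborhood of $0\in\R^m$ into $X$ such that
\[\ph(x):=\lim_{\ep\to0}D_\ep^{-1}\ga(\ep x)\]
exists for all $x\in\R^m$ and is a polynomial map. Its \emph{limit cone} $Y$ is the set of all limits of
convergent sequences $D_{\ep_j}^{-1}v_j$ with $v_j\in X$ and $\ep_j\to0$.
\end{df}

The limit cone contains the image of $\ph$, and it also records what becomes of the rest of $X$. If all $D_\ep$
preserve $X$, then $Y=X$. All our negative results will be deduced from the next theorem.

\begin{thm}\label{degeneration}
Let a degeneration of $X$ be given, and suppose that $X$ has a certifying map $u$ for which $u\circ\ga$ is
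analytic near $0$. Then $W\circ\ph$ is a sum of squares for every Hermitian form $W$ that is nonnegative on the
limit cone $Y$.
\end{thm}

\begin{proof}
Fix $\delta>0$ and set $W_\delta(v):=W(v)+\delta\|v\|^2$. For all small $\ep$, the form $W_\delta$ is
nonnegative on $D_\ep^{-1}X$. Otherwise there would be $\ep_j\to0$ and unit vectors $y_j\in D_{\ep_j}^{-1}X$
with $W(y_j)<-\delta$, and an accumulation point would contradict $W\ge0$ on $Y$.

Hence $W_\delta\circ D_\ep^{-1}\ge0$ on $X$, and there are $G_\ep\succeq0$ with
\[W_\delta\bigl(D_\ep^{-1}\ga(\ep x)\bigr)=u(\ga(\ep x))^TG_\ep\,u(\ga(\ep x)).\]
By Lemma \ref{zoom}, $W_\delta\circ\ph$ is a sum of squares. Its degree is bounded independently of $\delta$, so
we can let $\delta$ tend to zero.
\end{proof}

\begin{cor}\label{homogeneous}
Let a degeneration of a representable complex cone $X$ be given. Suppose that $\ga$ takes its values in a
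semialgebraic analytic submanifold $M\subseteq X$ on which some group of complex linear automorphisms of $X$ acts
transitively. Then $W\circ\ph$ is a sum of squares for every Hermitian form $W\ge0$ on $Y$.
\end{cor}

\begin{proof}
Take a certifying map $u$ from Lemma \ref{certifying}. Choose $g$ in the group such that $u|_M$ is analytic near
$g\ga(0)$. Then $u\circ g$ is a certifying map to which Theorem \ref{degeneration} applies.
\end{proof}

\section{Varieties of codimension at least three}

In this section, the coordinates of $\C^5$ are $v_0,\dots,v_4$, the standard basis is $e_0,\dots,e_4$, and
\[\nu(w):=(1,w,w^2,w^3,w^4)\qquad(w\in\C).\]

\subsection{A sextic with eight zeros}

\begin{pro}\label{witness}
There is a Hermitian form $V$ on $\C^5$ with the following properties:
\begin{enumerate}[(a)]
\item $V(\nu(w))\ge0$ for all $w\in\C$.
\item $V(\nu''(w))\ge0$ for all $w\in\C$.
\item $V\ge0$ on $\C e_3+\C e_4$.
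\item $V\circ\nu$ is not a sum of squares.
\end{enumerate}
\end{pro}

\begin{proof}
We start from the nonnegative real polynomial
\begin{align*}
P(r)&:=(r-2)^2(r-3)^2(r+4)^2(7r^2+14r+12)\\
&\phantom{:}=7r^8-205r^6+130r^5+1776r^4-1720r^3-3600r^2+6912.
\end{align*}
It has no terms of degree $1$ or $7$. It therefore extends to the function
\[F(z):=7|z|^8-205|z|^6+1776|z|^4-3600|z|^2+6912+(130|z|^2-1720)\re z^3\]
on $\C$, which has degree four in each of $z$ and $\bar z$. In polar coordinates,
\[F(re^{i\theta})=\frac{1+\cos3\theta}2\,P(r)+\frac{1-\cos3\theta}2\,P(-r).\]
So $F\ge0$. Since $P(r)$ and $P(-r)$ never vanish together, the zeros of $F$ are the nine points $2\omega$,
$3\omega$ and $-4\omega$ with $\omega^3=1$. For $r_0\in\{2,3,-4\}$, the expansion of $F(re^{i\theta})$ at
$(r,\theta)=(r_0,0)$ begins with
\[\tfrac12P''(r_0)(r-r_0)^2+\tfrac94P(-r_0)\theta^2.\]
By the threefold symmetry, $F$ has a positive definite Hessian at all nine zeros.

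We now move the zero $3$ to infinity. Write $F(3+\zeta)=\sum_{j,k=0}^4b_{jk}\zeta^j\bar\zeta^k$. The matrix
$(b_{jk})$ is real symmetric, and the binomial theorem gives
\[(b_{jk})_{0\le j,k\le2}=\begin{pmatrix}0&0&-423\\0&6579&5175\\-423&5175&5583\end{pmatrix}.\]
Define
\[V(v):=\sum_{j,k=0}^4b_{jk}\,v_{4-j}\overline{v_{4-k}}\qquad\text{and}\qquad f:=V\circ\nu.\]
Then $f(w)=|w|^8F(3+1/w)$ for $w\ne0$ and $f(0)=7$, which proves (a). From
\[V(0,0,v_2,v_3,v_4)=5583|v_2|^2+6579|v_3|^2+10350\re(v_3\overline{v_2})-846\re(v_4\overline{v_2})\]
we read off (c). Substituting $\frac12\nu''(w)=(0,0,1,3w,6w^2)$ gives
\[5583+31050\re w+59211|w|^2-5076\re w^2\ \ge\ 5583-31050|w|+54135|w|^2.\]
The right hand side is positive because $15525^2<5583\cdot54135$. This proves (b).

It remains to prove (d). The polynomial $f$ on $\C=\R^2$ has exactly eight zeros, each with positive definite
Hessian. It has degree six, and its leading form
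\[|w|^4\bigl(6579|w|^2-846\re w^2\bigr)\]
is positive away from the origin.

No four of the zeros are collinear, since $f$ would otherwise have four double zeros on a real line and vanish on
it. No seven lie on a conic. Such a conic could be chosen real, and it would be smooth because no four of the
points are collinear. It would meet the sextic with total multiplicity at least $14>12$, so $f$ would vanish at
its infinitely many real points. By (V4), the real polynomials of degree at most three that vanish at the eight
zeros thus form a space of dimension two.

Assume that $f$ is a sum of squares. The polynomials being squared lie in this space. Diagonalizing a binary
quadratic form, we get $f=g_1^2+g_2^2$ with $\deg g_i\le3$. The map $g:=(g_1,g_2)\colon\R^2\to\R^2$ has exactly
eight zeros. At each of them, its Jacobian $J$ is invertible, as the Hessian of $f$ equals $2J^TJ$ there. The
winding number of $g$ along a large circle is therefore a sum of eight signs, hence even. On the other hand, the
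cubic part of $g$ is an odd map without zeros outside the origin, because the leading form of $f$ is positive. So
the same winding number is odd, a contradiction.
\end{proof}

\subsection{Curves in four-space}
Near a general point, a curve in $\PP^4$ looks like the rational normal quartic $\nu$. We will see that the
remaining points of the curve end up on a line at infinity, unless they are close to a further intersection with
the osculating plane. In that case they trace out the conic $\nu''$. This explains conditions (b) and (c) above.

\begin{thm}\label{curves}
The cone $X$ over a smooth nondegenerate irreducible curve $\Gamma\subseteq\PP^4$ is not representable.
\end{thm}

\begin{proof}
Assume that $X$ has a certifying map $u$.

\medskip
\textbf{Step 1: Choice of a point.}
The map $u$ is analytic on a dense open subset of the affine curve $X\cap\{v_0=1\}$. Let
$\ga\colon\Delta\to X$ be a holomorphic parametrization of an open piece of this subset by a disc
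$\Delta\subseteq\C$. Since $\Gamma$ is nondegenerate, the Wronskian of $\ga$ is not identically zero. Using also
(V3), we can replace $\Delta$ by a smaller disc such that for all $p\in\Delta$
\begin{itemize}
\item the vectors $\ga(p),\ga'(p),\dots,\ga^{(4)}(p)$ are linearly independent, and
\item the tangent line at $[\ga(p)]$ contains no other point of $\Gamma$.
\end{itemize}
Let $O(p)\subseteq\PP^4$ be the plane spanned by $\ga(p),\ga'(p),\ga''(p)$. The analytic set
\[Z:=\{(p,q)\in\Delta\times\Gamma\mid q\in O(p)\}\]
projects properly and with finite fibers onto $\Delta$. This projection is an unramified covering outside a
discrete subset of $\Delta$. After replacing $\Delta$ once more by a smaller disc, $Z$ is a disjoint union of
finitely many graphs of holomorphic maps $\Delta\to\Gamma$. One of these maps is $p\mapsto[\ga(p)]$. The values
of the others avoid the respective tangent line, so each of them has the form $p\mapsto[\eta(p)]$ with
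\[\eta=\ga''+\alpha\ga'+\beta\ga\]
for holomorphic functions $\alpha$ and $\beta$. The derivative $\eta'$ involves $\ga'''$ with coefficient one and
is therefore not proportional to $\eta$. Hence $p\mapsto[\eta(p)]$ is locally biholomorphic as a map to $\Gamma$.

We translate the parameter so that $0\in\Delta$, and we change the coordinates of $\C^5$ so that
$\ga^{(k)}(0)=k!\,e_k$ for $k=0,\dots,4$. Then $\ga(p)=\nu(p)+O(p^5)$, and $O(0)$ is the plane $v_3=v_4=0$. With
\[D_\ep:=\diag(1,\ep,\ep^2,\ep^3,\ep^4)\]
we have $D_\ep^{-1}\ga(\ep w)\to\nu(w)$. We thus have a degeneration with $\ph=\nu$ for which $u\circ\ga$ is
analytic.

\medskip
\textbf{Step 2: The limit cone.}
Let $y=\lim_jD_{\ep_j}^{-1}x_j\ne0$ with $x_j\in X\setminus\{0\}$ and $\ep_j\to0$. We claim that $y$ lies in
$\C e_3+\C e_4$ or is a multiple of $\nu(w)$ or $\nu''(w)$ for some $w\in\C$. Passing to a subsequence, we may
assume that $[x_j]$ converges to a point $q\in\Gamma$.

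Suppose first that $q\notin O(0)$. Then $\|D_{\ep_j}^{-1}x_j\|\ge c\,\ep_j^{-3}\|x_j\|$ for some $c>0$ and all
large $j$, while the first three coordinates of $D_{\ep_j}^{-1}x_j$ have modulus at most $\ep_j^{-2}\|x_j\|$.
So $y\in\C e_3+\C e_4$.

Suppose next that $q=[\ga(0)]$. For large $j$, the vector $x_j$ is a multiple of $\ga(p_j)$ with $p_j\to0$. Put
$w_j:=p_j/\ep_j$. Coordinate $k$ of $D_{\ep_j}^{-1}\ga(p_j)$ is $w_j^k(1+o(1))$. Along a subsequence, $w_j$ tends
to some $w\in\C$ or to infinity. Accordingly, $y$ is a multiple of $\nu(w)$ or of $e_4$.

In the remaining case, $q=[\eta(0)]$ for one of the maps $\eta$ from Step 1. For large $j$, the vector $x_j$ is
then a multiple of $\eta(p_j)$ with $p_j\to0$. We have
\[\eta(p)=\bigl(O(1),\ O(1),\ 2+O(p),\ 6p+O(p^2),\ 12p^2+O(p^3)\bigr).\]
With $w_j:=p_j/\ep_j$ as before, it follows that
\[\ep_j^2D_{\ep_j}^{-1}\eta(p_j)=\bigl(o(1),\ o(1),\ 2+o(1),\ 6w_j(1+o(1)),\ 12w_j^2(1+o(1))\bigr).\]
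So $y$ is a multiple of some $\nu''(w)$ or of $e_4$, and the claim is proved.

\medskip
\textbf{Step 3: Conclusion.}
By Step 2, the form $V$ from Proposition \ref{witness} is nonnegative on the limit cone. Theorem
\ref{degeneration} now makes $V\circ\nu$ a sum of squares, contrary to Proposition \ref{witness}(d). Thus $X$ has
no certifying map, and Lemma \ref{certifying} finishes the proof.
\end{proof}

\subsection{Consequences for varieties of any dimension}

\begin{thm}\label{codim}
Let $\PP X$ be an irreducible complex projective variety that is nonsingular in codimension one. If $\PP X$ has
codimension at least three in its linear span, then $\Sep(X)$ is not a spectrahedral shadow.
\end{thm}

\begin{proof}
Let $c\ge3$ be this codimension. By (V1), some linear section of $\PP X$ is a smooth irreducible curve spanning
a $\PP^{c+1}$. Applying (V2) $c-3$ times, we project it isomorphically onto a smooth nondegenerate curve in
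$\PP^4$. If $X$ were representable, then so would be the cone over this curve by Lemma \ref{operations}. This
contradicts Theorem \ref{curves}.
\end{proof}

\section{Cones with many symmetries}

For the families in this section, we can also decide the cases that Theorem \ref{codim} leaves open. The tool is
Corollary \ref{homogeneous}.

\subsection{Quadrics}

\begin{pro}\label{quadric}
The cone over a smooth quadric of dimension at least three is not representable.
\end{pro}

\begin{proof}
By Lemma \ref{operations}, it suffices to treat
\[X:=\{v\in\C^5\mid v_0v_4=v_1^2+v_2^2+v_3^2\}.\]
By Witt's theorem, the orthogonal group of this quadric acts transitively on $X\setminus\{0\}$. The matrices
$D_\ep:=\diag(1,\ep,\ep,\ep,\ep^2)$ preserve $X$. Together with
\[\ga(z):=(1,z_1,z_2,z_3,z_1^2+z_2^2+z_3^2)\qquad(z\in\C^3)\]
they form a degeneration with $\ph=\ga$ and $Y=X$. The form
\[W(v):=|v_0|^2+|v_4|^2+2|v_2|^2+2|v_3|^2-2|v_1|^2\]
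is nonnegative on $X$, since $|v_1|^2\le|v_0v_4|+|v_2|^2+|v_3|^2$ there. By Corollary \ref{homogeneous}, we only
have to show that $f:=W\circ\ga$ is not a sum of squares.

Assume that $f=\sum_jg_j^2$. Then $\deg g_j\le2$, and the squares of the quadratic parts of the $g_j$ add up to
$|z_1^2+z_2^2+z_3^2|^2$. Let $q$ be one of these quadratic parts and $e_1,e_2,e_3$ the standard basis of $\C^3$.
For $k\ne l$ we have $q(e_k\pm ie_l)=0$, and hence $q(e_k)+q(ie_l)=0$. Consequently,
\[q(e_1)=-q(ie_2)=q(e_3)=-q(ie_1).\]
So every $g_j$ is harmonic on the plane $\C e_1$, which makes $f$ subharmonic on this plane. But
$f(z_1,0,0)=(1-|z_1|^2)^2$ has a strict local maximum at $z_1=0$.
\end{proof}

\subsection{Consequences for coherent states}

\begin{thm}\label{coherent}
Let a connected complex semisimple group $G$ act irreducibly on $\C^N$, and let $\PP X$ be the orbit of the
highest weight line. Then $\Sep(X)$ is a spectrahedral shadow if and only if $\PP X$ is projectively equivalent to
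one of the following:
\begin{enumerate}[(a)]
\item the whole space $\PP^{N-1}$,
\item the conic in $\PP^2$ or the twisted cubic in $\PP^3$,
\item the Segre variety $\PP^1\times\PP^1\subseteq\PP^3$ or $\PP^1\times\PP^2\subseteq\PP^5$.
\end{enumerate}
\end{thm}

\begin{proof}
The listed cases are representable by Example \ref{positive}. Conversely, let $X$ be representable. The variety
$\PP X$ is smooth, irreducible and nondegenerate, so its codimension $c$ is at most two by Theorem \ref{codim}.
The case $c=0$ is (a). If $c=1$, then $\PP X$ is a smooth quadric by (V7). Its dimension is one or two by
Proposition \ref{quadric}, so it is the conic or $\PP^1\times\PP^1$.

Let $c=2$. By (V7), $\PP X$ lies on two distinct quadrics. These are irreducible because $\PP X$ is irreducible
and nondegenerate. So $\PP X$ is a component of a complete intersection of degree four. Being nondegenerate, it
has degree three or four.

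If the degree is four, then $\PP X$ is the whole complete intersection. By (V6), the pencil of quadrics containing
it has exactly $N$ singular members, each with a single singular point. The connected group $G$ permutes these
points and hence fixes them, contrary to irreducibility. So the degree is three and (V5) applies. The cubic scroll
is not homogeneous, as it contains a unique irreducible curve of negative self-intersection. This leaves the
twisted cubic and $\PP^1\times\PP^2$.
\end{proof}

In the following corollary, part (a) is Fawzi's theorem for two factors, and for more factors one should compare
\cite[Theorem 32]{qz}. The positive case $k=3$ of part (e) is due to Hildebrand \cite{hil}. Part (f) is a
K\"ahler counterpart of the theorem of Bettiol, Kummer and Mendes on sectional curvature \cite{bkm}.

\begin{cor}\label{physics}
Each of the following sets is a spectrahedral shadow exactly under the stated condition.
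\begin{enumerate}[(a)]
\item The fully separable states on $\C^{n_1}\otimes\dots\otimes\C^{n_k}$ with $k,n_i\ge2$: if $k=2$ and
$n_1+n_2\le5$.
\item The separable bosonic states on $\Sym^k\C^n$ with $k,n\ge2$: if $n=2$ and $k\le3$.
\item The mixtures of Slater determinants in $\bigwedge^k\C^n$: if $k\le1$ or $k\ge n-1$.
\item The convex-Gaussian states of $m$ fermionic modes: if $m\le3$.
\item The real polynomials of degree at most $k$ in three variables that are nonnegative on the unit sphere: if
$k\le3$.
\item The algebraic K\"ahler curvature tensors on $\C^n$ with nonnegative holomorphic sectional curvature: if
$n\le2$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), (b) and (c), apply Theorem \ref{coherent} to the Segre, Veronese and Grassmann varieties.

A pure Gaussian state has even or odd parity, and those of one parity form the highest weight orbit of a half-spin
representation \cite{ogk}. This orbit has dimension $m(m-1)/2$ in $\PP^{2^{m-1}-1}$. For $m\le3$ it is the whole
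space, so the convex-Gaussian states are all density matrices that commute with parity. For $m\ge4$ it is a proper
subvariety of dimension at least six. Now (d) follows from Theorem \ref{coherent} and Lemma \ref{operations}.

The Hermitian forms on $\Sym^k\C^2$, evaluated at $v^{\otimes k}$ for unit vectors $v$, are exactly the polynomial
functions of degree at most $k$ on the Bloch sphere. Algebraic K\"ahler curvature tensors are the Hermitian forms
on $\Sym^2\C^n$, and the holomorphic sectional curvature is the value at $v\otimes v$. So (e) and (f) follow from
(b) by duality.
\end{proof}

\subsection{Consequences for $k$-positive maps}
Let $X$ be the cone of complex $m\times n$ matrices of rank at most $k$. Then $\Sep(X)$ is the set of states of
Schmidt number at most $k$, and the Choi isomorphism identifies the dual of $C(X)$ with the cone of $k$-positive
maps $\C^{m\times m}\to\C^{n\times n}$ \cite{th}.

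\begin{thm}\label{schmidt}
Let $1\le k<\min(m,n)$. The states of Schmidt number at most $k$ on $\C^m\otimes\C^n$ form a spectrahedral shadow
if and only if $k=1$ and $m+n\le5$. The same holds for the cone of $k$-positive maps
$\C^{m\times m}\to\C^{n\times n}$.
\end{thm}

\begin{proof}
The case $k=1$ is Corollary \ref{physics}(a). Let $k\ge2$. By Lemma \ref{operations}, we may assume $m=n=k+1$. For
$x\in\R^n$, put
\[\ga(x):=\begin{pmatrix}
1&x_1&&\\
&\ddots&\ddots&\\
&&1&x_k\\
x_n&&&(-1)^nx_1\dotsm x_n
\end{pmatrix}.\]
This matrix has determinant zero and an invertible upper left $k\times k$ block. So it lies in the manifold of
matrices of rank $k$, on which $\GL_n(\C)\times\GL_n(\C)$ acts transitively. The automorphisms
\[D_\ep(A):=\diag(\ep^{-1},\dots,\ep^{-k},1)\,A\,\diag(\ep,\ep^2,\dots,\ep^n)\]
of $X$ satisfy $D_\ep(\ga(x))=\ga(\ep x)$. We thus have a degeneration with $\ph=\ga$ and $Y=X$.

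Consider the usual Schmidt number witness \cite{th}, composed with a cyclic permutation:
\[W(A):=k\|A\|^2-|A_{12}+A_{23}+\dots+A_{kn}+A_{n1}|^2.\]
The sum in the second term is the trace of $A$ times a permutation matrix. Its modulus is at most the sum of the
singular values of $A$, which is at most $\sqrt k\|A\|$ for $A\in X$. So $W\ge0$ on $X$. By Corollary
\ref{homogeneous}, it remains to show that
\[f(x):=W(\ga(x))=k\bigl(k+\|x\|^2+x_1^2\dotsm x_n^2\bigr)-(x_1+\dots+x_n)^2\]
is not a sum of squares.

If $f=\sum_jg_j^2$, then each $g_j$ is a linear combination of $1,x_1,\dots,x_n$ and $x_1\dotsm x_n$ by Subsection
\ref{subs:sos}. Since $n\ge3$, the quadratic part of $f$ is then the sum of the squares of the linear parts of the
$g_j$. But this quadratic part takes the value $kn-n^2<0$ at $(1,\dots,1)$.
\end{proof}

\subsection{Consequences for mixed-unitary channels}
A channel on $\C^d$ is \emph{mixed-unitary} if it is a convex combination of maps $\rho\mapsto U\rho U^*$ with
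$U\in\mathrm U(d)$. The normalized Choi matrices of these channels form the set $\Sep(X)$ for
$X:=\C\,\mathrm U(d)\subseteq\C^{d\times d}$.

\begin{thm}\label{unitary}
The mixed-unitary channels on $\C^d$ form a spectrahedral shadow if and only if $d\le2$.
\end{thm}

\begin{proof}
The case $d=1$ is trivial. For $d=2$, the cone $X$ consists of the complex multiples of the real quaternions, so
$C(X)$ is linearly isomorphic to the cone of real positive semidefinite $4\times4$ matrices. For $d>3$, we
restrict to block diagonal matrices with blocks of sizes $3$ and $d-3$ and project to the first block. By Lemma
\ref{operations}, it is thus enough to show that $X=\C\,\mathrm U(3)$ is not representable.

Write each complex $3\times3$ matrix as $tI+A+S$ with $t\in\C$, $A^T=-A$, $S^T=S$ and $\tr S=0$, and set
\[D_\ep(tI+A+S):=tI+\ep A+\ep^2S.\]
For $x\in\R^3$, let $B(x)$ be the matrix of the cross product with $x$. Then $B(x)_{21}=x_3$ and
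$B(x)^TB(x)=\|x\|^2I-xx^T$. The map $\ga(x):=\exp B(x)$ takes values in $\mathrm U(3)$, on which left
multiplication is transitive. It defines a degeneration with
\[\ph(x)=I+B(x)+\tfrac12\bigl(xx^T-\tfrac13\|x\|^2I\bigr).\]
For the Hermitian form
\[W(tI+A+S):=|t|^2+4\bigl(|S_{12}|^2+|S_{13}|^2+|S_{23}|^2\bigr)-8\re\bigl(A_{21}\overline{S_{12}}\bigr),\]
the polynomial $W\circ\ph$ is the one from Example \ref{choilam}, which is not a sum of squares. By Corollary
\ref{homogeneous}, we are done once we know that $W\ge0$ on the limit cone.

So let $t_jI+A_j+S_j\to y=tI+A+S$, where $U_j:=t_jI+\ep_jA_j+\ep_j^2S_j\in X$ and $\ep_j\to0$. After multiplying
by scalars of modulus one and passing to a subsequence, we may assume $t_j\ge0$. This does not change $W(y)$. The
matrix
\[U_j^*U_j=t_j^2I+2i\ep_jt_j\im A_j+\ep_j^2\bigl(A_j^*A_j+2t_j\re S_j\bigr)+O(\ep_j^3)\]
is a real multiple of $I$. We divide its imaginary part by $\ep_j$ and the traceless part of its real part by
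$\ep_j^2$, and pass to the limit. Writing $A=B(a)+iB(b)$ with $a,b\in\R^3$, we obtain
\[tb=0\qquad\text{and}\qquad2t\re S-aa^T-bb^T\in\R I.\]
If $t=0$, then the matrix $aa^T+bb^T$ of rank at most two is a multiple of $I$. Hence $A=0$ and $W(y)\ge0$. If
$t>0$, we rescale $y$ so that $t=1$. Then $b=0$ and $\re S_{kl}=\frac12a_ka_l$ for $k\ne l$. Since $A_{21}=a_3$ is
real, it follows that
\[W(y)\ge1+a_1^2a_2^2+a_1^2a_3^2+a_2^2a_3^2-4a_1a_2a_3\ge0.\qedhere\]
\end{proof}

\subsection{What about small codimension?}
Below codimension three, both answers occur. Among hypersurfaces, the conic and $\PP^1\times\PP^1$ give
representable cones, while Proposition \ref{quadric} and Theorem \ref{schmidt} provide hypersurfaces of every
degree at least two that do not. In codimension two, the matrices of size $k\times(k+1)$ and rank less than $k$
form a representable cone for $k=2$ and for no larger $k$.

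By Lemma \ref{operations}, the cones over the nodal and the cuspidal plane cubic are representable, since these
curves are projections of the twisted cubic. Our results do not decide the case of a smooth plane cubic, and a
classification of all varieties of codimension one and two remains open.

\begin{thebibliography}{GHR}

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: Real algebraic geometry, Springer, 1998.

\bibitem[BKM]{bkm} R. Bettiol, M. Kummer, R. Mendes: Convex algebraic geometry of curvature operators, SIAM J.
Appl. Algebra Geom. 5 (2021).

\bibitem[BKT]{bkt} M. Bodirsky, M. Kummer, A. Thom: Spectrahedral shadows and completely positive maps on real
closed fields, arXiv:2206.06312.

\bibitem[BSV]{bsv} G. Blekherman, G. Smith, M. Velasco: Sums of squares and varieties of minimal degree, J. Amer.
Math. Soc. 29 (2016).

\bibitem[CL]{cl} M.-D. Choi, T.-Y. Lam: Extremal positive semidefinite forms, Math. Ann. 231 (1977).

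\bibitem[DJL]{djl} H. Derksen, N. Johnston, B. Lovitz: $\mathcal X$-arability of mixed quantum states,
arXiv:2409.18948.

\bibitem[DPS]{dps} A. Doherty, P. Parrilo, F. Spedalieri: Complete family of separability criteria, Phys. Rev. A
69 (2004).

\bibitem[EH]{eh} D. Eisenbud, J. Harris: On varieties of minimal degree (a centennial account), Proc. Sympos. Pure
Math. 46, Part 1 (1987).

\bibitem[Faw]{faw} H. Fawzi: The set of separable states has no finite semidefinite representation except in
dimension $3\times2$, Comm. Math. Phys. 386 (2021), arXiv:1905.02575.

\bibitem[GHR]{ghr} S. Gharibian, C. Hecht, D. Rudolph: Semidefinite extension complexity of the separable set,
with applications to approximate disentanglers, arXiv:2609.09033.

\bibitem[GPT]{gpt} J. Gouveia, P. Parrilo, R. Thomas: Lifts of convex sets and cone factorizations, Math. Oper.
Res. 38 (2013).

\bibitem[Har]{har} J. Harris: Algebraic geometry, a first course, Springer, 1992.

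\bibitem[Hil]{hil} R. Hildebrand: Semi-definite representations for sets of cubics on the 2-sphere,
arXiv:2103.13270.

\bibitem[Hrt]{hrt} R. Hartshorne: Algebraic geometry, Springer, 1977.

\bibitem[Kaj]{kaj} H. Kaji: On the tangentially degenerate curves, J. London Math. Soc. (2) 33 (1986), 430--440.

\bibitem[Lic]{lic} W. Lichtenstein: A system of quadrics describing the orbit of the highest weight vector, Proc.
Amer. Math. Soc. 84 (1982).

\bibitem[LW]{lw} C. D.-Y. Lee, J. Watrous: Detecting mixed-unitary quantum channels is NP-hard, arXiv:1902.03164.

\bibitem[MCT]{mct} F. de Melo, P. \'Cwikli\'nski, B. Terhal: The power of noisy fermionic quantum computation, New
J. Phys. 15 (2013).

\bibitem[NP]{np} T. Netzer, D. Plaumann: Geometry of linear matrix inequalities, Birkh\"auser, 2023.

\bibitem[OGK]{ogk} M. Oszmaniec, J. Gutt, M. Ku\'s: Classical simulation of fermionic linear optics augmented with
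noisy ancillas, arXiv:1406.1577.

\bibitem[QZ]{qz} L. Qian, T. Zhang: Bound entanglement as a trigonometric moment problem, arXiv:2611.24473.

\bibitem[Rei]{rei} M. Reid: The complete intersection of two or more quadrics, PhD thesis, Cambridge, 1972.

\bibitem[Re1]{re1} B. Reznick: Extremal PSD forms with few terms, Duke Math. J. 45 (1978).

\bibitem[Re2]{re2} B. Reznick: On Hilbert's construction of positive polynomials, arXiv:0707.2156.

\bibitem[RG]{rg} M. Ramana, A. Goldman: Some geometric results in semidefinite programming, J. Global Optim. 7
(1995).

\bibitem[Sch]{sch} C. Scheiderer: Spectrahedral shadows, SIAM J. Appl. Algebra Geom. 2 (2018), arXiv:1612.07048.

\bibitem[TH]{th} B. Terhal, P. Horodecki: Schmidt number for density matrices, Phys. Rev. A 61 (2000).

\bibitem[Tur]{tur} J. Tura, R. Augusiak, P. Hyllus, M. Ku\'s, J. Samsonowicz, M. Lewenstein: Four-qubit entangled
symmetric states with positive partial transpositions, Phys. Rev. A 85 (2012).

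\bibitem[Wor]{wor} S. L. Woronowicz: Positive maps of low dimensional matrix algebras, Rep. Math. Phys. 10 (1976).

\end{thebibliography}

\end{document}
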